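# Open-Loop Forcing Locates the Global Optimum of Functions in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gradient system driven by a prescribed signal is examined as a device for global minimization. It is shown that one signal, chosen without knowledge of the objective and applied without feedback, works for all smooth potentials whose wells lie in a given box and for all initial states in that box. Minima whose values differ by $\varepsilon$ are told apart in time $O(\varepsilon^{-5/2}\log(1/\varepsilon))$. The exponent depends on neither the dimension nor the barriers, whereas the known guarantees for simulated annealing are exponential in $1/\varepsilon$. The signal can be generated from a Lorenz orbit. A second signal has both duration and amplitude polynomial in $1/\varepsilon$.

---

We seek the global minimum of a multimodal function $f$ of $n\ge1$ variables. The gradient flow of $f$ finds only the minimum in whose basin it starts. Konnur [1] therefore proposed the forced system

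$$\dot x=-\nabla f(x)+u(t),\tag{1}$$

with $u$ a Lorenz signal of exponentially decaying amplitude, and observed numerically that it settles at the global minimum of several test functions. That work also notes that the scheme fails when the lowest minimum is not in the deepest well. In that case it switches the forcing according to the value of $f$.

Here we prove that a suitably designed $u$ needs no such feedback, and that it is fast. Let $Q=[-1,1]^n$ and $D>0$. Let $\mathcal F$ be the class of functions on $\mathbb R^n$ such that

$$\nabla f\text{ is 1-Lipschitz},\qquad f\le0,\qquad f=0\text{ outside }Q,\qquad \min f\le-D .$$

Nothing is assumed about the number or shape of the wells.

A coercive $C^2$ objective $f_0$, such as any of the four examples in [1], enters this class once its far field is levelled. One replaces $f_0$ by $\chi\circ f_0$, where $\chi$ is smooth and nondecreasing, has slope one on the range of interest, and vanishes for large arguments. One then rescales space and time. The wells and barriers in the range of interest are unchanged.

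For $\xi\in\mathbb R^n$ put $f_\xi(x)=f(x)-\xi\cdot x$ and

$$S_\varepsilon=\{x\in Q:\ f_\xi(x)\le\min\nolimits_Qf_\xi+\varepsilon\}.$$

Let $B_\varepsilon$ be the smallest axis-parallel box containing $S_\varepsilon$. The principal case is $\xi=0$. The tilt $\xi$ serves only to break ties and does not appear in (1). Throughout, $c$, $C$ and the constants in $O(\cdot)$ depend only on $n$ and $D$.

**Theorem.** *Let $0<\varepsilon\le c$ and $|\xi|_\infty\le c$. There is a piecewise constant forcing $u:[0,T]\to\mathbb R^n$, depending only on $n,D,\varepsilon,\xi$, such that the solution of (1) satisfies*

$$x(T)\in B_\varepsilon\qquad\text{for every }f\in\mathcal F\text{ and every }x(0)\in Q .$$

*It can be chosen to satisfy either one of the following:*

*(a) $T\le C\varepsilon^{-(n+3)/2}\log(1/\varepsilon)$ and $\sup|u|\le\varepsilon^{-C}$;*

*(b) $T\le C\varepsilon^{-5/2}\log(1/\varepsilon)$.*

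**Corollary 1.** *Suppose that a cube lies in the basin of attraction of the global minimizer $x^*$, and that $f>\min f+\varepsilon$ outside this cube. Take $\xi=0$ and switch the forcing off at time $T$. Then $x(t)\to x^*$ for every $x(0)\in Q$.*

This is immediate, since $B_\varepsilon$ lies in the cube. The hypothesis holds for all small $\varepsilon$ whenever the global minimizer is unique and is an isolated critical point. Ties are handled by one random choice.

**Corollary 2.** *Draw $\xi$ uniformly from $[-\varepsilon^{1/3},\varepsilon^{1/3}]^n$, with $\varepsilon$ small. Then $\mathbb E f(x(T))-\min f\le5n\varepsilon^{1/3}$ for every $f\in\mathcal F$ and $x(0)\in Q$. With the forcing (b), this gives*

$$\mathbb E f(x(T))-\min f\le C\,(T^{-1}\log T)^{2/15}.$$

The established theory of (1) is that of simulated annealing, in which $u$ is white noise. With temperature $E/\log t$ and $E$ above the critical barrier depth, the state converges in probability to the global minima [2]. For small $\varepsilon$, the known bound on the probability of an excess greater than $\varepsilon$ is $t^{-\varepsilon/E+o(1)}$ [3], and higher-order Langevin dynamics gives the same exponent [4]. The resulting time is exponential in $E/\varepsilon$ [5]. For one fixed function the cooling may be stopped once the right well is selected, but the gap between the lowest minima then replaces $\varepsilon$ in the exponent. Polynomial bounds for annealing have been obtained for block-separable functions [6].

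Other fast schemes consult $f$. They use state-dependent noise [7], retain the best point visited [5], or compute a control from $f$ [8]. Deterministic dithering [9] and time variation of the landscape [10] reach the global minimum under conditions on the landscape. To our knowledge, no polynomial bound for general landscapes was known for a forcing independent of both the state and the objective.

Our construction borrows several ideas. The moving frame and convexification in Lemma 1, including the use of a zero mean to obtain negative weights, are standard in control theory. Agrachev and Kazandjian [11] use them for a given divergence-free drift on the torus. Steering a family of systems with one input is the subject of ensemble control [12]. The pattern of computing, acting and undoing in Lemma 2 is that of reversible computation [13]. Exponential weights for locating an optimum go back at least to Pincus [14], and the random tilt is a continuous form of the isolation lemma [15].

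The mechanism has three parts. Rapid shaking replaces the potential by its convolution with a kernel of our choice. Exponential kernels then produce a contraction whose rate is known, although $f$ is not. Conjugation by this contraction magnifies small readings of $f$ into displacements, which are used to compare its values.

We begin with the shaking. Put $g=-f$, so that $|\nabla g|\le1$ and $0\le g\le\frac12$. Since $g\ge D/2$ on a ball of radius $\sqrt D$, we have $m\le\int g\le2^n$ for some $m=m(n,D)>0$. Set

$$R=7+n+|\log m|,\qquad\Omega=[-R-3,R+3]^n,\qquad\Omega'=[-R-4,R+4]^n .$$

Call a vector field on $\Omega$ *admissible* if it has the form

$$X(y)=b+\int_{\Omega'}\nu(a)\nabla g(y+a)\,da,\tag{2}$$

where the vector $b$ and the bounded function $\nu$ do not depend on $f$. For $y\in\Omega$ the integrand vanishes outside $\Omega'$.

A *move* is the flow of such a field for a time $s$ of either sign. Its *cost* is $A|s|$, where $A=2|\Omega'|(1+\sup_{\Omega'}|\nu|)$. A *program* is a finite sequence of moves. Its inverse is a program of the same cost. All programs below have $|b|\le C$.

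**Lemma 1.** *Let a program have $N$ moves and total cost $T$, and let $0<\eta<1$. There is a piecewise constant $u$ on $[0,T]$, independent of $f$, with $\sup|u|\le(C(N+T)e^T/\eta)^{n+2}$, such that the time-$T$ map of (1) differs from the program by at most $\eta$. This holds at every initial point whose trajectory under the program stays in $\Omega$.*

*Proof.* Consider one move. We may take $s>0$, because $-X$ is admissible. Since $\int_{\Omega'}\nabla g(y+a)\,da=0$ on $\Omega$, a constant may be added to $\nu$ without changing $X$. Choose it so that the new kernel has integral $A$. The new kernel is nonnegative, so it is $A$ times the density of a probability measure $\mu$. The move is thus the flow, for time $As$, of the globally 1-Lipschitz field

$$\bar X(y)=b/A+\int\nabla g(y+a)\,\mu(da).$$

Take $u=b/A+\dot U$, with $U$ vanishing at both ends of the move. Then $y=x-U$ satisfies $\dot y=b/A+\nabla g(y+U)$.

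Fix $\rho\in(0,1)$. If $As<\rho$, take $U=0$. Otherwise divide the time into periods of length between $\rho$ and $2\rho$, and divide $\Omega'$ into $O(\rho^{-n})$ cells of diameter at most $\rho$. In each period let $U$ start and end at $0$, and rest at a point of each cell for the fraction $(1-\rho)\mu(\text{cell})$ of the period. The remaining fraction $\rho$ is spent on straight transits at speed $O(\rho^{-n-2})$.

In one period $y$ moves by $O(\rho)$, so the integral of $\dot y-\bar X(y)$ over the period is $O(\rho)$ times its length. Over any initial part of the whole program this integral is therefore $O(\rho(N+T))$. Gronwall's inequality bounds the final error by $C\rho(N+T)e^T$. Choose $\rho$ to make this equal to $\eta$. ∎

Chaos can supply the shaking. The Lorenz system with parameters $(10,28,8/3)$ has an attractor carrying a nonatomic physical measure $\varrho$, and the time averages of almost every orbit $\mathcal L(t)$ in its basin converge to $\varrho$ [16].

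Since $\varrho$ is nonatomic, some Borel map sends it to $\mu$. Approximate this map in $L^1(\varrho)$ by a smooth bounded map $\Theta$, and put

$$U(t)=\chi_0(t)\,\Theta(\mathcal L(\omega t)),$$

where the cutoff $\chi_0$ vanishes at the ends of the move and equals one outside a short time set. The functions $\nabla g(y+\Theta(\cdot))$ are uniformly bounded and uniformly Lipschitz. Their averages over each period therefore converge as $\omega\to\infty$, uniformly in $y$ and $f$, and the same Gronwall argument applies. The durations in the Theorem can thus be attained by a Lorenz-driven forcing, though we claim no amplitude bound for it.

Next we construct the contraction. Fix a coordinate $i$, and write $y'$ for the remaining coordinates. Let $\gamma\ge0$ be the integral of $g$ over those coordinates. It is Lipschitz, is supported in $[-1,1]$, and has mass at least $m$. Given a locally bounded function $\psi$, integration by parts shows that the kernel $\nu(a)=-\int_0^{a_i}\psi(-s)\,ds$ produces the admissible field

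$$(\psi*\gamma)(y_i)\,e_i .\tag{3}$$

Take $\psi(s)=0$ for $s<-R$, $\psi(s)=e^{-s}$ for $|s|\le R$, and $\psi(s)=2/m$ for $s>R$. Add the constant $b=-e_i$, and call the resulting flow $K_t$. Its velocity $V=\psi*\gamma-1$ is $C$-Lipschitz, and

$$V(y_i)=e^{p-y_i}-1\quad\text{for }|y_i|\le R-1,\qquad p=\log\int e^s\gamma(s)\,ds .$$

The number $p$ is unknown, but $|p|\le R-6$. Also $V(-R-1)=-1$ and $V(R+1)\ge1$. Hence the basin of $p$ is an open interval $J$ with $[-R+1,R-1]\subset J\subset(-R-1,R+1)$, whose endpoints are zeros of $V$.

For $|y_i|\le R-1$, the quantity $e^{y_i-p}-1$ decays at rate exactly one. Extending it along the flow gives an increasing homeomorphism $z:J\to\mathbb R$ with

$$z\circ K_t=e^{-t}z,\qquad z=e^{y_i-p}-1\ \text{ for }|y_i|\le R-1.\tag{4}$$

We use $(z,y')$ as coordinates. They enter only the analysis, so the forcing never needs $p$.

If $|z|\le Z$ with $Z\ge2$, then a change of $y_i$ by $\eta\le Z^{-C}$ keeps $y_i$ in $J$ and changes $z$ by at most $Z^C\eta$. To see this, apply $K_t$ with $t=\log4Z$, which is $e^{Ct}$-Lipschitz, and use (4).

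Now let $\psi$ in (3) be the indicator of $(-\infty,-R+4]$, and let $L^+$ be the flow for time $4/m$. The velocity is nonnegative, is at least $m$ for $y_i\le-R+3$, and vanishes for $y_i\ge-R+5$. Thus $L^+$ sends the part of $J$ below $-R+5$ into $[-R+3,-R+5]$ and fixes the rest. Let $L^-$ be its mirror image. By (4),

$$|L^+(z)-\max(z,0)|\le e^{2R},\qquad|L^-(z)-\min(z,0)|\le e^{2R}\qquad(z\in\mathbb R).$$

Consequently $K_{t'}\circ L^\pm\circ K_{-t'}$ equals $\max(z,0)$, respectively $\min(z,0)$, with error at most $e^{2R-t'}$.

Call a program $\Pi$ *$\kappa$-small* if its cost is at most one and, on $[-R,R]^n$, both $\Pi$ and $\Pi^{-1}$ have trajectories in $\Omega$ and lie within $\kappa$ of the identity in the $C^1$ norm.

**Lemma 2.** *Let $\Pi$ be $\kappa$-small, with $\kappa\le c$. Let $t\ge0$ and $0<\alpha\le c$. There are programs $P^\pm$ of cost $O(1+t+\log(1/\alpha))$ with the following property. Suppose $|y'|_\infty\le2$ and $e^{-t}|z|\le\frac14$. Put $q=(e^{-t}z,y')$ and define $h$ by*

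$$z(\Pi q)=e^{-t}(z-h).$$

*Then $P^\pm$ changes $y'$ by $O(\kappa)$ and acts on $z$ by*

$$P^+:\ z\mapsto z+(1+O(\kappa))(h-z)_++O(\alpha),$$

$$P^-:\ z\mapsto z-(1+O(\kappa))(z-h)_++O(\alpha).$$

*Proof.* Put $t'=t+2R+\log(1/\alpha)$ and

$$P^\pm=K_{-t}\circ\Pi^{-1}\circ(K_{t'}\circ L^\pm\circ K_{-t'})\circ\Pi\circ K_t .$$

Consider $P^+$. The first two factors bring the point to $\Pi q$. The bracket leaves $y'$ unchanged and adds $e^{-t}((h-z)_++O(\alpha))$ to the $z$ coordinate.

The segment from $\Pi q$ to the new point lies in $\{|z|\le\frac12,\ |y'|_\infty\le3\}$. On this set, by (4), the derivative of $\Pi^{-1}$ in the coordinates $(z,y')$ differs from the identity by $O(\kappa)$. So $\Pi^{-1}$ returns the point to $q$ plus the same increment, with relative error $O(\kappa)$. Finally $K_{-t}$ multiplies $z$ by $e^t$. The argument for $P^-$ is the same. ∎

Thus $P^+$ nearly performs $z\leftarrow\max(z,h)$, and $P^-$ nearly performs $z\leftarrow\min(z,h)$. It remains to make $h$ depend usefully on $f$.

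Put $r=\sqrt{\varepsilon/(5n)}$ and $\mathcal A=r\mathbb Z^n\cap[-R,R]^n$. Let $\varphi_r$ be the centred Gaussian density with variance $r^2$ in each coordinate, and let $F(y)=\int_{-\infty}^0g(y+se_i)\,ds$. For $a\in\mathcal A$ define

$$X_a(y)=\nabla(F*\varphi_r)(y+a)+(\xi\cdot a)e_i .$$

This field is admissible, with kernel $\nu(x)=\int_{-\infty}^0\varphi_r(x-a-se_i)\,ds\le Cr^{1-n}$. Its $i$th component is

$$G_a(y)=(g*\varphi_r)(y+a)+\xi\cdot a .$$

For real $y$ and small $c$, we have $|G_a|\le\frac34$.

The field $\nabla F$ is bounded and Lipschitz, with constants $C$, and $|\varphi_r(x+\mathrm iv)|=\varphi_r(x)e^{|v|^2/2r^2}$. Hence $X_a$ is entire. On the tube $|\operatorname{Im}y|\le r$, both $X_a$ and its first derivatives are $O(1)$, and its second derivatives are $O(1/r)$.

Call $a$ *good at $y$* if $G_a(y)\ge\max_{a'\in\mathcal A}G_{a'}(y)-\varepsilon/4$.

**Lemma 3.** *If $|y|_\infty\le R-2$ and $a$ is good at $y$, then $y+a\in S_{\varepsilon/2}$. Moreover, every point within $\sqrt\varepsilon/4$ of $S_{\varepsilon/2}$ belongs to $S_\varepsilon$.*

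*Proof.* Write $f_*=\min_Qf_\xi\le-D+nc$. At points of $[-2R,2R]^n$ outside the interior of $Q$, we have $f_\xi\ge-2nRc$. For small $c$, every point of this larger cube with $f_\xi\le f_*+\varepsilon$ is therefore interior to $Q$. In particular, a minimizer of $f_\xi$ on $Q$ is a critical point.

Some point of $y+\mathcal A$ is within $\sqrt n\,r/2$ of that minimizer, and there $f_\xi\le f_*+nr^2/8$. Also $|g*\varphi_r-g|\le nr^2/2$, so $G_a(y)$ differs from $-f_\xi(y+a)-\xi\cdot y$ by at most $nr^2/2$. For good $a$ it follows that

$$f_\xi(y+a)\le f_*+\tfrac98nr^2+\tfrac14\varepsilon\le f_*+\tfrac12\varepsilon .$$

For $x\in S_{\varepsilon/2}$, the inequality $f_*\le f_\xi(x-\nabla f_\xi(x))\le f_\xi(x)-\frac12|\nabla f_\xi(x)|^2$ gives $|\nabla f_\xi(x)|\le\sqrt\varepsilon$. A step of length at most $\sqrt\varepsilon/4$ then raises $f_\xi$ by at most $\varepsilon/4+\varepsilon/32$. ∎

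The Theorem is proved in $n$ stages, one for each coordinate. Let $[\ell_-,\ell_+]$ be the $i$th side of $B_{\varepsilon/2}$, and put

$$I=[e^{\ell_--p}-1,\ e^{\ell_+-p}-1]\subset(e^{-R}-1,\ e^R-1),\qquad\zeta_a=e^{a_i}-1 .$$

By Lemma 3, $\zeta_a\in I$ whenever $a$ is good at $(p,y')$.

Let $\delta=c_1\sqrt\varepsilon$, with $c_1$ a small constant. Stage $i$ will bring $z$ within $3\delta$ of $I$, while moving the other coordinates by at most $\delta$. All coordinates are then in $[-2,2]$ between stages. By (4), each coordinate finishes within $C\delta\le\sqrt\varepsilon/4$ of the corresponding side of $B_{\varepsilon/2}$. Lemma 3 then gives $x(T)\in B_\varepsilon$.

The first construction reads the grid points one at a time.

*Proof of part (a).* Write $G_a=G_a(p,y')$, with $y'$ taken at the start of the stage. Let $G^*=\max_aG_a$ and $\Gamma=4e^R/\varepsilon$. Let a level $\lambda$ rise from $-1$ to $1$ in steps of at most $\delta/\Gamma$. At each level, and for each $a\in\mathcal A$, perform the updates

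$$z\leftarrow\max(z,h_+),\qquad z\leftarrow\min(z,h_-),\qquad\text{where }h_\pm=\zeta_a\pm\Gamma(G_a-\lambda).\tag{5}$$

There are $N=O(\varepsilon^{-(n+3)/2})$ updates, and $|z|\le C\Gamma$ throughout.

Once $\lambda\ge G^*$, every $h_+$ is at most $\max I$ and every $h_-$ is at least $\min I$. For good $a$ this holds because $\zeta_a\in I$. For the others it holds because $\Gamma(\lambda-G_a)\ge e^R$. From then on, no update increases the distance from $z$ to $I$.

At the first level with $\lambda\ge G^*$, the two updates for a maximizing $a$ bring $z$ within $\delta$ of $\zeta_a\in I$. So (5) ends within $\delta$ of $I$.

To perform an update, use $P^\pm$ with $\alpha=\tau$ and $e^t=\Gamma/\tau$. Let $\Pi$ be the time-$\tau$ flow of

$$\mp(X_a-\lambda e_i)-\Gamma^{-1}\zeta_ae_i .$$

If $\tau$ is a sufficiently high power of $\varepsilon$, this program is $C\tau$-small. It moves the $i$th coordinate of $q$ by $-e^{-t}[\zeta_a\pm\Gamma(G_a(q)-\lambda)]+O(\tau^2)$. Since $e^{-t}|z|=O(\tau)$, (4) gives

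$$h=\zeta_a\pm\Gamma(G_a(q)-\lambda)+O(\Gamma\tau).$$

Realize each $P^\pm$ separately by Lemma 1, with $\eta=\Gamma^{-C}\tau$. By the estimate following (4), this adds $O(\tau)$ to the error in $z$. The coordinates $y'$ drift by $O(N\tau)$ in total, so $G_a(q)=G_a+O(N\tau)$. Each update in (5) is therefore performed with error $O(\Gamma N\tau)$.

The ideal updates are 1-Lipschitz in $z$. By induction, the accumulated error is $O(\Gamma N^2\tau)$ and the bound $|z|\le C\Gamma$ persists. Taking $\tau=\varepsilon^C$ makes both this error and the drift smaller than $\delta$.

Each $P^\pm$ has seven moves and cost $O(\log(1/\varepsilon))$. Hence $T=O(N\log(1/\varepsilon))$, and Lemma 1 gives $\sup|u|\le\varepsilon^{-C}$. ∎

The second construction removes the dimension from the exponent. It reads the entire grid within one small program.

**Lemma 4.** *There is $k$ of order $\varepsilon^{-2}\log(1/\varepsilon)$ with the following property. For every choice of signs $\sigma_a=\pm1$, $a\in\mathcal A$, there is an $e^{-k}$-small program $\Pi$ such that*

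$$\sigma_*\,\big(q_i-(\Pi q)_i\big)\ge e^{-Ck}$$

*whenever $|q|_\infty\le R-2$ and all $a$ that are good at $q$ have the same sign $\sigma_*$.*

*Proof.* Put $s_0=c_2\varepsilon$, $\beta=C_0\varepsilon^{-1}\log(1/\varepsilon)$ and $k=\beta/s_0$, with $c_2$ and $C_0$ fixed below. Taking $\psi(s)=e^{ks}$ in (3) gives the field

$$W(y)=\Lambda e^{ky_i}e_i,\qquad me^{-k}\le\Lambda\le2^ne^k,$$

whose cost per unit time is at most $e^{Ck}$.

Let $\Phi^a_s$ be the flow of $X_a$, and let $Y_{a,s}=(D\Phi^a_s)^{-1}\,W\circ\Phi^a_s$ be the pullback of $W$. Its $i$th component at $q$ is $\Lambda e^{kq_i}w_a(s)$, where

$$w_a(s)=\big[D\Phi^a_s(q)^{-1}\big]_{ii}\exp\Big(k\int_0^sG_a(\Phi^a_vq)\,dv\Big).$$

At $s=s_0$ this equals $(1+O(s_0))\exp(\beta[G_a(q)+O(s_0)])$. Choose $c_2$ so that the prefactor lies in $[\frac12,2]$ and the error in the square bracket is at most $\varepsilon/32$. Then $w_a(s_0)\ge e^{-\beta}/2$ for every $a$.

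Let $a^*$ maximize $G_a(q)$. If $a$ is not good, then $w_a(s_0)\le4e^{-\beta\varepsilon/8}w_{a^*}(s_0)$. Since $|\mathcal A|=O(\varepsilon^{-n/2})$, we can choose $C_0$ so that

$$\sum_{a\text{ not good}}w_a(s_0)\le\tfrac18w_{a^*}(s_0).\tag{6}$$

Running every $X_a$ for time $s_0$ would cost too much, so we extrapolate from much shorter times. Since $s_0/r\to0$, the flow from $q$ stays in the tube $|\operatorname{Im}y|\le r$ for complex times $|s|\le4s_0$. On this disc $w_a$ is analytic and $|w_a|\le2e^{C\beta}$.

Suppose $d\tau\le s_0$, and interpolate $w_a$ at $0,\tau,\dots,d\tau$. The value of the interpolant at $s_0$ is

$$\tilde w_a=\sum_{j=0}^dc_jw_a(j\tau),\qquad c_j=\prod_{l\ne j}\frac{s_0-l\tau}{(j-l)\tau},\qquad|c_j|\le(s_0/\tau)^d .$$

Hermite's remainder formula gives

$$|w_a(s_0)-\tilde w_a|=\left|\frac1{2\pi\mathrm i}\oint_{|s|=4s_0}\ \prod_{j=0}^d\frac{s_0-j\tau}{s-j\tau}\ \frac{w_a(s)\,ds}{s-s_0}\right|\le\tfrac83\,e^{C\beta}\,3^{-d-1}.$$

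Take $d=O(\beta)$ large enough that this is at most $e^{-\beta}/4$. Then $\frac12w_a(s_0)\le\tilde w_a\le2w_a(s_0)$. Together with (6), this yields

$$\sigma_*\sum_a\sigma_a\tilde w_a\ge\tfrac14w_{a^*}(s_0)\ge\tfrac18e^{-\beta}.\tag{7}$$

Define $\Pi$ as follows. For each pair $(a,j)$ in turn, apply $\Phi^a_{j\tau}$, then the flow of $W$ for time $-\eta\sigma_ac_j$, then $\Phi^a_{-j\tau}$. This triple is exactly the time-$\eta$ flow of $-\sigma_ac_jY_{a,j\tau}$.

The moves along the fields $X_a$ cost $O(|\mathcal A|\,d^2\tau r^{1-n})$ in total. Choose $\tau=\varepsilon^C$ so that this is at most $\frac12$ and $d\tau\le s_0$. Then $\log|c_j|\le C\beta\log(1/\varepsilon)\le Ck$.

Hence some $H\le e^{Ck}$ bounds the sum of the $C^1$ norms of the fields $c_jY_{a,j\tau}$ on $[-R-1,R+1]^n$, and the moves along $W$ cost at most $\eta H$. For small $\eta H$, both $\Pi$ and $\Pi^{-1}$ are within $O(\eta H)$ of the identity in $C^1$, and

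$$q_i-(\Pi q)_i=\eta\Lambda e^{kq_i}\sum_a\sigma_a\tilde w_a+O(\eta^2H^2).$$

By (7), the first term has sign $\sigma_*$ and size at least $\eta e^{-Ck}$. Taking $\eta=e^{-C_1k}$ with $C_1$ large proves the lemma. ∎

*Proof of part (b).* Let the threshold $\vartheta_j=-1+j\delta$ rise through $0\le j\le e^R/\delta$. Step $j$ has two operations, both with $\alpha=e^{-k}$. Before each step we will have $|z|\le2e^R$.

First apply $P^+$ with $t=C_2k$ and with $\Pi$ from Lemma 4, where $\sigma_a=+1$ if $\zeta_a\ge\vartheta_j$ and $\sigma_a=-1$ otherwise. Here $q_i=p+O(e^{-t})$. By Lemma 3, $\zeta_a$ is within $\delta/2$ of $I$ for every $a$ that is good at $q$. For large $C_2$, Lemmas 2 and 4 give the following.

- If $\vartheta_j\le\min I-\delta$, then $h\ge10e^R$, and $z$ is raised above $\vartheta_j$.
- If $\vartheta_j\ge\max I+\delta$, then $h\le-10e^R$, and $z$ changes by $O(\alpha)$.
- In every case $z$ is lowered by at most $O(\alpha)$, and afterwards $|z|=O(e^t)$.

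Then apply $P^-$ with $2t$ in place of $t$, taking for $\Pi$ the translation of $y_i$ by $-\vartheta_je^{-2t}$. Now $\kappa=O(e^{-2t})$, and (4) gives $h=\vartheta_j+O(e^{-t})$. This operation therefore performs $z\leftarrow\min(z,\vartheta_j)$ with error $O(e^{-k})$.

The errors, and the drift of $y'$, total $O(\delta^{-1}e^{-k})$, which is less than $\delta$. Up to these errors, $z\le\vartheta_j$ after step $j$, so no later step lowers $z$.

The condition $\vartheta_j\le\min I-\delta$ holds for $j=0$. The last step at which it holds leaves $z=\vartheta_j\ge\min I-2\delta$. Steps with $\vartheta_j\ge\max I+\delta$ do not raise $z$, and all earlier steps leave $z\le\max I+\delta$. Thus $z$ ends within $3\delta$ of $I$.

The cost of the stage is $O(k/\delta)=O(\varepsilon^{-5/2}\log(1/\varepsilon))$. Apply Lemma 1 once to the $n$ stages together, with $\eta=\delta$. ∎

*Proof of Corollary 2.* The tilt enters the forcing only through the constants $b$, so $T$ does not depend on $\xi$ and $x(T)$ is continuous in $\xi$. The function $\Psi(\xi)=\max_{x\in Q}(\xi\cdot x-f(x))$ is convex, with partial slopes in $[-1,1]$. For $x\in S_\varepsilon$ and $s>0$,

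$$\Psi(\xi\pm se_i)\ge\Psi(\xi)-\varepsilon\pm sx_i .$$

The $i$th side of $B_\varepsilon$ therefore has length at most

$$\frac{\Psi(\xi+se_i)+\Psi(\xi-se_i)-2\Psi(\xi)+2\varepsilon}{s}.$$

The second difference is nonnegative, and its integral over $\xi_i\in\mathbb R$ is at most $2s^2$. Its mean is thus at most $s^2\varepsilon^{-1/3}$. With $s=\varepsilon^{2/3}$, each side has mean length at most $3\varepsilon^{1/3}$.

The box contains $x(T)$ and a minimizer of $f_\xi$, at which $f\le\min f+2n\varepsilon^{1/3}$. Since $f$ is 1-Lipschitz, the first bound follows. The second follows from (b) by expressing $\varepsilon$ in terms of $T$. ∎

A double well shows what no forcing can do. Let $\phi\ge0$ be a small smooth bump, let $D$ be small, and consider

$$f_s(x)=-(1+s)\phi(x-x^{(1)})-(1-s)\phi(x-x^{(2)}),\qquad|s|\le\tfrac12,$$

with the two supports separated along the first axis. Take $\xi=0$ here.

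The point $x(T)$ depends continuously on $s$, so it cannot pass from one well to the other while always lying in $S_\varepsilon$. The box $B_\varepsilon$ in the Theorem therefore cannot be replaced by $S_\varepsilon$.

For $s=\pm\varepsilon/\max\phi$, the two gradients differ by $O(\varepsilon)$ while the two boxes are a fixed distance apart. Gronwall's inequality then forces $T\ge\log(1/\varepsilon)-C$. The optimal time lies between this bound and (b), and we have not determined it.

Three limitations should be noted. The proof uses the flat far field, and does not treat a coercive function without levelling. The signals are designed, so the Theorem does not assert that the exponentially damped signal of [1] succeeds. Finally, our amplitude bound in (b) is exponential in $T$, and the constants grow rapidly with $n$. Part (b) thus bounds the physical time of (1), as results on white-noise annealing do, and not the cost of simulating it. Part (a) bounds both time and amplitude by powers of $1/\varepsilon$.

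In conclusion, a prescribed additive signal is enough to locate the global minimum of every potential in $\mathcal F$, including those whose lowest minimum is not in the deepest well. The forcing makes the system compare the levels of its wells directly. Waiting for barrier crossings is then unnecessary, and the exponential time of annealing is replaced by a power of $1/\varepsilon$ whose exponent is independent of the dimension.
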